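\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{chunk}[equation]{}

\theoremstyle{remark}
\newtheorem{question}[equation]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\GO}{\mathrm{G}/\mathrm{O}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\ds}{\operatorname{disc-sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\sign}{\operatorname{sign}}
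\newcommand{\wt}{\widetilde}

\begin{document}

\title[Discrete degrees of symmetry]{Continuous and smooth\\ discrete degrees of symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Answering a question of Mundet i Riera, we show that the discrete degree of symmetry of a closed manifold can drop when only smooth actions are allowed. This happens already in dimension four. In higher dimensions the drop can be a fixed proportion of the dimension, and a smoothable manifold with a continuous circle action can fail to have periodic diffeomorphisms of large order in any smooth structure.
\end{abstract}

\maketitle

\section{Introduction}

This paper compares the large finite groups that act on a manifold by homeomorphisms with those that act by diffeomorphisms. We measure them by an invariant introduced by Mundet i Riera~\cite{Mundet:2021}.

Let $X$ be a closed connected topological manifold. Its \emph{discrete degree of symmetry}, $\ds(X)$, is the largest integer $r\ge 0$ such that $(\ZZ/m)^r$ acts effectively and continuously on $X$ for arbitrarily large $m$. When $\sigma$ is a smooth, symplectic or holomorphic structure on $X$, one defines $\ds_\sigma(X)$ in the same way, using only the actions that preserve $\sigma$. The following is \cite[Question~5.2]{Mundet:2023}.

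\begin{question}
\label{qu:main}
Is there a pair $(X,\sigma)$ with $\ds_\sigma(X)<\ds(X)$?
\end{question}

It is pointed out there that the smooth and symplectic cases should be the difficult ones. For actions of tori such a discrepancy has long been known. If $\Sigma$ is an exotic sphere, then $T^n\#\Sigma$ is homeomorphic to $T^n$, and Assadi and Burghelea~\cite{Assadi/Burghelea:1981} proved that it has no smooth circle action. Exotic tori do not, however, settle Question~\ref{qu:main}; see the discussion in \cite[Section~5]{Mundet:2023}. The trouble is that obstructions to smoothing in high dimensions lie in finite groups, whereas one has to exclude actions of $(\ZZ/m)^r$ for all large $m$, including those prime to any given integer.

We give three kinds of examples. The first answers the question for all three types of structure at once.

\begin{theorem}
\label{th:main1}
Let $X$ be a smooth quintic surface in $\CP^3$. Then $\ds(X)=2$, whereas $\ds_\sigma(X)\le 1$ when $\sigma$ is its standard smooth structure, and hence also when $\sigma$ is its standard symplectic or holomorphic structure.
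\end{theorem}

The proof, in Section~\ref{section:four}, combines Seiberg--Witten theory with a description of singular sets due to McCooey~\cite{McCooey:2002}. No smooth example exists in lower dimensions: finite group actions on curves and surfaces are conjugate to smooth ones, and on three-manifolds they are uniform limits of smooth ones, by Pardon~\cite{Pardon:2021}.

The quintic has another smooth structure for which the two invariants agree, so one might suspect that the phenomenon is peculiar to exotic structures in dimension four. It is not. In the next two results the drop occurs for every smooth structure.

\begin{theorem}
\label{th:main2}
For each sufficiently large $n$ there are infinitely many pairwise non-homeomorphic closed smoothable manifolds $M$, homotopy equivalent to $\CP^n$, with
\[
\ds(M)\ge n-3 \qquad\text{and}\qquad \ds_\sigma(M)\le \frac{5n+1}{6}
\]
for every smooth structure $\sigma$ on $M$.
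\end{theorem}

This is proved in Section~\ref{section:projective}. Its closest predecessors concern smooth actions of tori on homotopy projective spaces. Petrie~\cite{Petrie:1973} proved that the Pontryagin classes are standard when the torus has rank $n$, and Dessai and Wilking~\cite{Dessai/Wilking:2004} lowered the rank to about $n/4$. Those theorems do not apply to finite groups. Our obstruction is that the Pontryagin classes $p_j$ of a vector bundle vanish when $j$ exceeds half its rank. The failure of this for topological bundles was discovered by Weiss~\cite{Weiss:2021}; see also Galatius and Randal-Williams~\cite{Galatius/RandalWilliams:2023}.

Finally, in Section~\ref{section:bundles} we show that the invariant can drop to zero.

\begin{theorem}
\label{th:main3}
There are a closed smoothable manifold $X$ of dimension $40$, with an effective continuous circle action, and a constant $C$ such that, in every smooth structure $\sigma$ on $X$, each periodic diffeomorphism has order at most $C$. In particular $\ds_\sigma(X)=0<\ds(X)$.
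\end{theorem}

\section{Preliminaries}
\label{section:preliminaries}

Cohomology has rational coefficients unless others are displayed. We write $\chi$ for the Euler characteristic and $\sign$ for the signature.

\subsection*{Prime powers}
Large integers have large prime power divisors. So if $\ds_\sigma(X)\ge r$, then $A=(\ZZ/q)^r$ acts effectively on $(X,\sigma)$ for arbitrarily large prime powers $q$. We write $p$ for the prime dividing $q$; it need not be large. Set
\[
E=(q/p)A\cong(\ZZ/p)^r\,.
\]
A subgroup of $A$ of index $p^i$ contains $p^iA$. Therefore
\begin{equation}
\label{eq:index}
\text{each subgroup of $A$ of index less than $q$ contains $E$.}
\end{equation}

\subsection*{Fixed sets}
Let an elementary abelian $p$-group $H$ act smoothly on a closed oriented manifold $Y$. The fixed sets of its subgroups are disjoint unions of closed submanifolds. They intersect cleanly, and when $p$ is odd their normal bundles admit complex structures, so they are orientable. We use the following parts of Smith theory; see \cite[Chapters~III and~VII]{Bredon:1972} and \cite[Section~3.10]{Allday/Puppe:1993}.
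\begin{enumerate}[\quad\rm(1)]
\item One has $\dim\hh^*(Y^H;\FF_p)\le\dim\hh^*(Y;\FF_p)$.
\item If the map $\hh^*_H(Y;\FF_p)\to\hh^*(Y;\FF_p)$ from Borel cohomology is onto, then equality holds in (1), and $\hh^*_H(Y;\FF_p)$ is free over $\hh^*(BH;\FF_p)$.
\item If $Y$ has the mod $p$ cohomology of a sphere, so does $Y^H$, unless it is empty.
\end{enumerate}

\subsection*{Characteristic classes}
We write $L=1+L_1+L_2+\cdots$ for the Hirzebruch class, the multiplicative class attached to the series $z/\tanh z$. It determines, and is determined by, the total rational Pontryagin class $1+p_1+p_2+\cdots$. For a manifold these classes do not depend on the smooth structure, by Novikov~\cite{Novikov:1965}.

Let $[z^j]f$ denote the coefficient of $z^j$ in a power series $f$. The substitution $T=\tanh z$ in a residue gives, for any power series $\psi$, the identity
\begin{equation}
\label{eq:residue}
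[z^j]\Bigl(\frac{z}{\tanh z}\Bigr)^{j+1}\psi(\tanh z)=[T^j]\,\frac{\psi(T)}{1-T^2}\,.
\end{equation}

\subsection*{Power maps}
The standard observation below removes torsion obstructions.

\begin{lemma}
\label{le:power}
Let $Y$ be a connected, homotopy associative $H$-space of finite type, $B$ a finite abelian group, and $d$ an integer. For some $k\ge1$, the $k$th power map of $Y$ induces zero on $\hh^i(Y;B)$ for $0<i\le d$.
\end{lemma}

\begin{proof}
The $p$th power map sends the ideal $\hh^{>0}(Y;\FF_p)$ into its square, so an iterate of it is zero in degrees $0<i\le d$. This settles the case $B=\FF_p$. The general case follows by induction on the order of $B$, using the exact coefficient sequence and composing power maps.
\end{proof}

\section{The four-dimensional case}
\label{section:four}

We deduce Theorem~\ref{th:main1} from the following statement.

\begin{theorem}
\label{th:four}
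Let $(X,\sigma)$ be a closed, oriented, simply connected smooth four-manifold with $b_2(X)\ge1$. If $\ds_\sigma(X)\ge2$, then $X$ contains a smoothly embedded sphere $S$ with $[S]\ne0$ in $\hh_2(X)$ and $S\cdot S\ge-1$.
\end{theorem}

The sphere is found in the singular set of the action. The configuration in the next lemma was identified by McCooey~\cite{McCooey:2002}. We include a proof that covers all primes in our situation; its last step is the argument of Chang and Skjelbred~\cite{Chang/Skjelbred:1974}.

\begin{lemma}
\label{le:cycle}
Under the hypotheses of Theorem~\ref{th:four}, the manifold $X$ contains a cycle of $b_2(X)+2$ smoothly embedded spheres, in which neighbors meet transversally in one point and other pairs are disjoint.
\end{lemma}

\begin{proof}
Set $\chi=\chi(X)=b_2(X)+2$, and let $A=(\ZZ/q)^2$ act smoothly and effectively, with $q$ a large prime power. By Minkowski's theorem the image of $A$ in the automorphism group of $\hh^*(X;\ZZ)$ has order bounded independently of $q$. Counting the simplices of an equivariant triangulation shows that the size of a smallest $A$-orbit divides $\chi$. So by \eqref{eq:index} we can assume that $q>\chi$, that $E$ acts trivially on $\hh^*(X;\ZZ)$, and that $X^E\ne\varnothing$.

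Let $C\subset E$ have order $p$. The Lefschetz formula and Smith theory give
\[
\chi=\chi(X^C)\le\dim\hh^*(X^C;\FF_p)\le\chi\,,
\]
so $X^C$ has no mod $p$ cohomology in odd degrees. Its components have even codimension, and are orientable if $p$ is odd. Hence they are points and spheres. Counting each sphere with its two orientations, we obtain an $A$-set with $\chi$ elements. By \eqref{eq:index}, the group $E$ preserves each component and its orientation. It cannot fix a sphere pointwise, since it would then embed in the rotation group of a normal plane. Thus $E$ has exactly two fixed points on each sphere, and $X^E$ consists of $\chi$ points.

At a point of $X^E$ the tangent representation is faithful, preserves orientation, and has no trivial summand. It is therefore a sum of two planes whose kernels are distinct subgroups of order $p$. When $p=2$ this holds because the multiplicities of the three nontrivial characters have the same parity and add up to $4$. Consequently exactly two of the spheres pass through each point of $X^E$, and they are transverse there. Distinct spheres meet nowhere else. So the union $\Sigma$ of the sets $X^C$ is a disjoint union of cycles of spheres, with $\chi$ spheres in all. It remains to prove that $\Sigma$ is connected.

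Take coefficients in $\FF_p$. As $X^E\ne\varnothing$, no differential in the spectral sequence of the Borel construction hits the bottom row. Hence the classes in $\hh^2(X)$, which generate $\hh^*(X)$, lift to $\hh^*_E(X)$, and the latter is free over $\hh^*(BE)$. Choose a regular sequence $t_1,t_2$ in $\hh^2(BE)$. Since $E$ acts freely off $\Sigma$, the restriction $\hh^i_E(X)\to\hh^i_E(\Sigma)$ is bijective for $i>4$.

Let $\varepsilon$ be a locally constant function on $\Sigma$, viewed in $\hh^0_E(\Sigma)$, and let $a_i\in\hh^6_E(X)$ restrict to $t_i^3\varepsilon$. Then $t_2^3a_1=t_1^3a_2$, so $a_1=t_1^3\varepsilon'$ for a constant $\varepsilon'$. Restricting to $X^E$, which meets each component of $\Sigma$, we find $\varepsilon=\varepsilon'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:four}]
Each sphere in Lemma~\ref{le:cycle} has intersection number $\pm1$ with a neighbor, so its homology class is nonzero. Deleting one sphere leaves a chain of $b_2(X)+1$ spheres, whose intersection matrix must be singular. This matrix is tridiagonal with off-diagonal entries $\pm1$. It would be negative definite if all its diagonal entries were at most $-2$, so one of them is at least $-1$.
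\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main1}]
The quintic $X$ is simply connected, and its intersection form is odd with $b^+=9$ and $b^-=44$. By Freedman~\cite{Freedman:1982} it is homeomorphic to $9\CP^2\#44\overline{\CP}{}^2$, which carries an effective action of $T^2$; see \cite{Orlik/Raymond:1970}. So $\ds(X)\ge2$. Equality holds because a closed $d$-manifold with nonzero Euler characteristic has discrete degree of symmetry at most $d/2$; see \cite[Theorem~4.3]{Mundet:2023}.

A closed symplectic four-manifold with $b^+>1$ has a nonzero Seiberg--Witten invariant~\cite{Taubes:1994}, so it contains no smoothly embedded sphere of nonnegative square that is nonzero in rational homology~\cite{Fintushel/Stern:1995}. If it contains a smoothly embedded sphere of square $-1$, then it contains a symplectic one~\cite{Taubes:1996}, on which the canonical class takes the value $-1$. This is impossible for $X$, whose canonical class is the K\"ahler class. Theorem~\ref{th:four} now yields $\ds_\sigma(X)\le1$.
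\end{proof}

\section{The case of homotopy projective spaces}
\label{section:projective}

For a manifold homotopy equivalent to $\CP^n$ we write $x$ for a generator of its second integral cohomology group. Here is a more precise form of Theorem~\ref{th:main2}.

\begin{theorem}
\label{th:projective}
Let $n\ge4$. There is an integer $\delta_0\ge1$ such that for each multiple $\delta$ of $\delta_0$ there is a closed smooth manifold $M_\delta$, homotopy equivalent to $\CP^n$, with the following properties.
\begin{enumerate}[\quad\rm(1)]
\item Its Hirzebruch class is
\[
L(M_\delta)=\Bigl(\frac{x}{\tanh x}\Bigr)^{n+1}\bigl(1+\delta(\tanh^2x-\tanh^4x)\bigr)\,.
\]
\item The torus $T^{n-3}$ acts effectively and continuously on $M_\delta$.
\item If $n$ is sufficiently large and $\delta$ is sufficiently large in terms of $n$, then
\[
\ds_\sigma(M_\delta)<n-\lfloor(n-2)/6\rfloor
\]
for every smooth structure $\sigma$ on $M_\delta$.
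\end{enumerate}
\end{theorem}

We first analyze smooth actions, and construct $M_\delta$ afterwards.

\begin{lemma}
\label{le:lift}
Let $A=(\ZZ/q)^r$ act smoothly on a closed manifold $M\simeq\CP^n$, where $q>\max\{n+1,4\}$ is a prime power. Then the action of $E$ lifts to a linear action on the complex line bundle with first Chern class $x$.
\end{lemma}

\begin{proof}
A lift exists if $x$ comes from $\hh^2_E(M;\ZZ)$, by \cite{Hattori/Yoshida:1976}. Set $A'=A$ when $p$ is odd and $A'=2A$ when $p=2$. Then $A'\cong(\ZZ/q')^r$ contains $E$ and fixes $x$. The obstruction is the restriction to $E$ of the transgression of $x$, which lies in
\[
\hh^3(BA';\ZZ)\cong\Hom(\Lambda^2A',\QQ/\ZZ)\,.
\]
If $q'\ge p^2$, then $q'$ divides $(q'/p)^2$, so every alternating form on $A'$ vanishes on $E$. Otherwise $q=p>n+1=\chi(M)$. In that case $E$ has a fixed point, and again the obstruction is zero.
\end{proof}

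The next proposition is the main step. It finds a submanifold of small codimension to which a finite version of Petrie's theorem~\cite{Petrie:1973} applies. Although its input is Smith theory modulo $p$, its conclusion is an equality of rational classes.

\begin{proposition}
\label{pr:submanifold}
Let $M\simeq\CP^n$ be a closed smooth manifold, and let $c\ge0$ be an integer with $m=n-2c\ge1$. Suppose that $E=(\ZZ/p)^{n-c}$ acts smoothly and effectively on $M$, and that the action lifts to the line bundle $\lambda$ with first Chern class $x$. Then $M$ contains a closed smooth submanifold $F$ of dimension $2m$ such that
\[
\hh^*(F)=\QQ[x]/(x^{m+1})\qquad\text{and}\qquad
L(F)=\Bigl(\frac{x/k}{\tanh(x/k)}\Bigr)^{m+1}
\]
for some nonzero integer $k$.
\end{proposition}

\begin{proof}
We may take the lift to be smooth and unitary. View the character group $E^\vee$ as an affine space over $\FF_p$. For $z\in M$, the stabilizer $E_z$ acts on the fiber $\lambda_z$ by a character, and the extensions of this character to $E$ form an affine subspace $U_z$ of $E^\vee$. For an affine subspace $U$ set
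\[
F_U=\{z\in M\mid U_z\subseteq U\}\,.
\]
This set is $E$-invariant, and $F_U\cap F_{U'}=F_{U\cap U'}$.

Write $U$ as the set of characters that agree with a given $\theta$ on a subgroup $H$. Then $F_U$ is the union of the components of $M^H$ over which $H$ acts on $\lambda$ through $\theta$. The unit circle bundle of $\lambda$ has the cohomology of $S^{2n+1}$, and its part over $F_U$ is the fixed set of the twisted action $h\mapsto\theta(h)^{-1}h$ of $H$. Smith theory and the Gysin sequence thus give
\[
\hh^*(F_U;\FF_p)=\FF_p[x]/(x^{d(U)})
\]
for some integer $d(U)\ge0$. Suppose $F_U$ is not empty. It is then connected, and it is orientable, in the case $p=2$ because $\hh^1(F_U;\FF_2)=0$. So its dimension is $2d(U)-2$. As its mod $p$ cohomology lies in even degrees, its integral cohomology has no $p$-torsion, and hence $\hh^*(F_U)=\QQ[x]/(x^{d(U)})$.

The class $x$ is equivariant, so $F_U$ and its $E$-fixed set have the same total mod $p$ Betti number. In other words,
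\[
d(U)=\sum_{\theta\in U}d(\{\theta\})\,.
\]
List each character $\theta$ with multiplicity $d(\{\theta\})$. Taking $U=E^\vee$ shows that the list has $n+1$ terms $\theta_0,\dots,\theta_n$, and in general $d(U)$ is the number of terms in $U$. If $U$ contains all of them, then $F_U=M$, so $H$ is trivial because the action is effective. Thus the $\theta_i$ span $E^\vee$ affinely.

Choose an affine basis among the $\theta_i$; it has $n-c+1$ members. Each of the other $c$ terms of the list has a nonzero barycentric coordinate. Discard $c$ members of the basis, including one such coordinate for each of these terms, and number the remaining members $\theta_0,\dots,\theta_m$. Their affine span $U$ contains no other term of the list. Set $F=F_U$; it has the required dimension and cohomology.

For $0\le i\le m$, let $D_i\subset F$ be the submanifold attached to the span of the $\theta_l$ with $0\le l\le m$ and $l\ne i$. It has codimension two in $F$. For $0\le j\le m$, an intersection of $m-j$ of the $D_i$ has dimension $2j$ and cohomology $\QQ[x]/(x^{j+1})$. These intersections are clean and have the expected dimension, so they are transverse.

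Choose orientations, and let $y_i\in\hh^2(F;\ZZ)$ be dual to $D_i$. Any $m$ of the $D_i$ meet in a single point, so the product of any $m$ of the $y_i$ evaluates to $\pm1$ on $F$. Since $\hh^2(F)$ is one-dimensional, the $y_i$ are rationally equal up to sign. Adjusting orientations, we can assume that they are all equal to a class $y$ with $\langle y^m,[F]\rangle=1$. Then $x=ky$, where $k=\langle xy^{m-1},[F]\rangle$ is a nonzero integer.

Write $L(F)=(y/\tanh y)^{m+1}\psi(\tanh y)$ with $\psi$ an even polynomial of degree at most $m$. For even $j\le m$, an intersection of $m-j$ of the $D_i$ has signature $1$, since $y^j$ evaluates to $1$ on it. The signature theorem and \eqref{eq:residue} give
\[
1=\bigl\langle L(F)\tanh^{m-j}y,[F]\bigr\rangle=[T^j]\,\frac{\psi(T)}{1-T^2}\,.
\]
These equalities force $\psi=1$.
\end{proof}

\begin{chunk}
\label{ch:surgery}
We recall the surgery classification of homotopy projective spaces, due to Sullivan; see \cite[Sections~13B, 14A and~14C]{Wall:1999}. Let $n\ge3$. A normal invariant $\alpha\in[\CP^n,\GO]$ has an underlying stable vector bundle $\xi_\alpha$, and its restriction to $\CP^j$ has a surgery obstruction $s_j(\alpha)$. For even $j$ this is the integer determined by
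\[
8s_j(\alpha)=\bigl\langle L(\CP^j)(L(\xi_\alpha)-1),[\CP^j]\bigr\rangle\,.
\]
For odd $j$ it lies in $\ZZ/2$, and by Sullivan's formula for the Kervaire invariant it vanishes when $\alpha$ induces zero on reduced mod $2$ cohomology. If $s_n(\alpha)=0$, then $\alpha$ is the normal invariant of a homotopy equivalence $M\to\CP^n$, where $M$ is a closed smooth manifold with $L(M)=L(\CP^n)L(\xi_\alpha)$.

The splitting invariants $s_2,\dots,s_{n-1}$ classify closed PL manifolds equipped with a homotopy equivalence to $\CP^n$, and they take all possible values. Such a manifold is the quotient of a sphere $S$ by a free circle action. Its \emph{suspension} is the quotient of the join $S*S^1$ by the diagonal action. This is a PL homotopy $\CP^{n+1}$ with splitting invariants $s_2,\dots,s_{n-1},0$.
\end{chunk}

\begin{proof}[Proof of Theorem~\ref{th:projective}]
Set $\varphi=\tanh^2x-\tanh^4x$.

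(1) The map $\GO\to\mathrm{BSO}$ is a rational equivalence, so $\alpha\mapsto\log L(\xi_\alpha)$ is a homomorphism from $[\CP^n,\GO]$ onto a lattice of full rank in $\bigoplus_{i\ge1}\hh^{4i}(\CP^n)$. By Lemma~\ref{le:power}, there is a subgroup of finite index whose members induce zero on reduced mod $2$ cohomology. Let $\Lambda$ be its image. In a basis of $\Lambda$, the coordinates of $\log(1+\delta\varphi)$ are rational polynomials in $\delta$ without constant term. They are therefore integers whenever $\delta$ is a multiple of a suitable $\delta_0$.

For such a $\delta$, choose $\alpha$ in that subgroup with $L(\xi_\alpha)=1+\delta\varphi$. Then $s_j(\alpha)=0$ for odd $j$, while for even $j$ the identity \eqref{eq:residue} gives $8s_j(\alpha)=[T^j]\,\delta T^2$. Thus $s_j(\alpha)=0$ for $3\le j\le n$. Let $M_\delta$ be the manifold provided by \ref{ch:surgery}.

(2) Let $Q=S/S^1$ be the PL homotopy $\CP^3$ with splitting invariant $s_2(\alpha)$. By \ref{ch:surgery}, the manifold $M_\delta$ is homeomorphic to the $(n-3)$-fold suspension of $Q$, namely
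\[
\bigl(S*S(\CC^{n-3})\bigr)/S^1\,.
\]
The coordinatewise action of $T^{n-3}$ on $\CC^{n-3}$ descends to this quotient. As the circle acts freely on $S$, the induced action is effective.

(3) Set $c=\lfloor(n-2)/6\rfloor$, $m=n-2c$ and $j=2c+1$, so that $2j\le m$. Suppose that $\ds_\sigma(M_\delta)\ge n-c$ for some $\sigma$. Lemma~\ref{le:lift} and Proposition~\ref{pr:submanifold} give a submanifold $F$ on which $x^{2j}\ne0$. Its normal bundle $\nu$ has rank $4c<2j$, so $p_j(\nu)=0$.

On the other hand, (1) holds for $\sigma$ by Novikov's theorem, and hence
\[
L(\nu)=(1+\delta\varphi)\Bigl(\frac{x}{\tanh x}\Bigr)^{n+1}\Bigl(\frac{\tanh(x/k)}{x/k}\Bigr)^{m+1}.
\]
Since $|k|\ge1$, the coefficients of the last two factors are bounded in terms of $n$ alone. Thus $L_1(\nu)=(\delta+O(1))x^2$ and $L_i(\nu)=O(\delta)x^{2i}$ for all $i$, as $\delta\to\infty$, with constants depending only on $n$. Express $p_j$ as a polynomial in $L_1,\dots,L_j$, and let $\kappa_j$ be the coefficient of $L_1^j$. All other monomials have fewer than $j$ factors, so
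\[
p_j(\nu)=\bigl(\kappa_j\delta^j+O(\delta^{j-1})\bigr)x^{2j}\,.
\]
For large $n$ one has $\kappa_j\ne0$, by Proposition~\ref{pr:kappa}. This is a contradiction once $\delta$ is large in terms of $n$.
\end{proof}

Theorem~\ref{th:main2} follows, since $n-\lfloor(n-2)/6\rfloor-1\le(5n+1)/6$, and the classes $p_1(M_\delta)=(n+1+3\delta)x^2$ distinguish the homeomorphism types.

\begin{example}
Smoothness enters the proof through the rank of the normal bundle, and the action in Theorem~\ref{th:projective}(2) shows that it must. The diagonal circle in $T^{n-3}$ has a fixed component $\CP^{n-4}$, a neighborhood of which is a bundle whose fiber is the open cone on $S$, that is, $\RR^8$. The calculation above shows that this topological bundle has $p_j\ne0$ whenever $2j\le n-4$, $\kappa_j\ne0$, and $\delta$ is large. Compare \cite{Galatius/RandalWilliams:2023}.
\end{example}

\section{The case of sphere bundles}
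\label{section:bundles}

Our aim here is Theorem~\ref{th:main3}. The example is homotopy equivalent to an $S^4$-bundle over a base chosen to leave very few possibilities for a fixed set.

\begin{chunk}
\label{ch:base}
Let $\Gamma$ be a torsion-free cocompact lattice in the adjoint group of $\mathrm{SO}_0(6,6)$; one exists by \cite{Borel:1963}. The associated locally symmetric space $N$ is a closed oriented aspherical manifold of dimension $36$. The center of $\Gamma$ is trivial, and $\Out(\Gamma)$ is finite by Mostow rigidity~\cite{Mostow:1973}.

The real cohomology ring of the compact dual embeds in that of any connected finite cover $N'$ of $N$, and the embedding is bijective in degrees below the real rank, which is $6$; see \cite[Chapter~VII, Section~4]{Borel/Wallach:2000}. The compact dual is the Grassmannian of oriented $6$-planes in $\RR^{12}$. In degrees $1$ to $4$ its cohomology is spanned by the first Pontryagin class of the tautological bundle. The ninth power of this class is nonzero, because the Pontryagin classes generate a copy of the cohomology ring of the Grassmannian of $3$-planes in $\CC^6$, with degrees doubled. Thus there is a class $e\in\hh^4(N;\ZZ)$ such that for every $N'$ one has
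\begin{equation}
\label{eq:base}
\hh^1(N')=\hh^2(N')=\hh^3(N')=0\,,\qquad\hh^4(N')=\QQ e\,,\qquad e^9\ne0\,.
\end{equation}

After replacing $e$ by a multiple, we can assume that $e=c_2(V)$ for an $\mathrm{SU}(2)$-bundle $V$ on $N$. Indeed, the fiber of $c_2\colon\mathrm{BSU}(2)\to K(\ZZ,4)$ has finite homotopy groups. By Lemma~\ref{le:power}, applied to one obstruction at a time, some power map of $K(\ZZ,4)$ lifts to any prescribed stage of the Moore--Postnikov tower of $c_2$.

Let $X_0$ be the unit sphere bundle of $V\oplus\RR$. The circle acts on it through scalar multiplication on $V$. Let $y$ be the Euler class of the vertical tangent bundle, and let $\omega\in\hh^{36}(N)$ satisfy $\langle\omega,[N]\rangle=1$. Omitting pullbacks from the notation, one has
\[
\hh^*(X_0)=\hh^*(N)[y]/(y^2-e^2)\,,\qquad\langle y\omega,[X_0]\rangle=2\,,\qquad L(X_0)=L(N)L(V)\,.
\]
A complex plane bundle with rational Chern classes $c_1=0$ and $c_2=te$ has total Pontryagin class $(1-te)^2$, so the inverse of its Hirzebruch class is $\tan^2(\sqrt{te})/te$. Set
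\[
P(t)=\Bigl\langle L(N)L(V)\,\frac{\tan^2\sqrt{te}}{te},[N]\Bigr\rangle\,.
\]
The series $\tan^2(\sqrt u)/u$ has positive coefficients and $e^9\ne0$, so $P$ is a polynomial of degree $9$.
\end{chunk}

\begin{theorem}
\label{th:bundles}
Let $X$ be a closed smooth manifold with a homotopy equivalence to $X_0$ under which
\begin{equation}
\label{eq:Lclass}
L(X)=L(N)L(V)+\delta\omega\qquad\text{in degrees at most $36$.}
\end{equation}
Assume that the rational number $\delta$ is not of the form $\sign(N)/|d|-P(d)$ for any nonzero integer $d$. Then each periodic diffeomorphism of $X$ has order at most $8\,|\!\Out(\Gamma)|$.
\end{theorem}

The proof uses Smith theory on the universal cover, in the following form.

\begin{lemma}
\label{le:smith}
Let a group $C$ of prime order $p$ act smoothly on a manifold $Y\simeq S^4$, not necessarily compact, and trivially on $\hh^4(Y;\ZZ)$. Then $Y^C$ has the mod $p$ cohomology of $S^l$ for some even $l\ge0$.
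\end{lemma}

\begin{proof}
As $Y$ is a finite-dimensional $C$-complex, $Y$ and $Y^C$ have the same equivariant Tate cohomology with integer coefficients; see \cite[Section~VII.10]{Brown:1982}. For $Y$ these groups have order $p^2$ in even degrees and vanish in odd degrees. For $Y^C$, on which the action is trivial, the group in degree $i$ is the sum of the $\hh^j(Y^C;\FF_p)$ with $j\equiv i\pmod 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bundles}]
Let $g$ be a periodic diffeomorphism that preserves orientation and induces the trivial element of $\Out(\Gamma)$. It is enough to show that the order of $g$ is neither an odd prime nor $8$, for then the order of every such $g$ divides $4$. Suppose otherwise.

Because $\Gamma$ has trivial center, $g$ has a unique lift $\wt g$ to the universal cover $\wt X\simeq S^4$ that commutes with $\Gamma$, and $\wt g$ has the same order as $g$. The identification $\hh_{40}(X;\ZZ)=\hh_{36}(\Gamma;\hh_4(\wt X;\ZZ))$ shows that $\wt g$ acts trivially on $\hh_4(\wt X;\ZZ)$. Set $h=\wt g$ if the order is odd and $h=\wt g^{\,4}$ if it is $8$, and let $p$ be the order of $h$. By Lemma~\ref{le:smith}, the fixed set $\wt X^h$ has the mod $p$ cohomology of $S^l$ with $l$ even. It is invariant under $\Gamma$, with compact quotient.

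Let $\wt F$ be a component of $\wt X^h$. It is orientable, for $p=2$ because $\hh^1(\wt F;\FF_2)=0$. If $l>0$, then the reduced cohomology of $\wt F$ with coefficients in $\ZZ/p^s$ is a copy of $\ZZ/p^s$ in degree $l$, by induction on $s$. Passing to the limit gives the same statement for the $p$-adic integers $\ZZ_p$. The abelianization of $\Gamma$ is finite by \eqref{eq:base}, so $\Gamma$ acts on $\hh^l(\wt F;\ZZ_p)$ through a finite group. Thus, for any $l$, there is a subgroup $\Gamma'$ of finite index that preserves $\wt F$ and its orientation, and acts trivially on $\hh^*(\wt F;\ZZ_p)$.

Let $N'$ and $X'$ be the corresponding covers, and let $i\colon F\to X'$ be the inclusion of the closed orientable submanifold $F=\wt F/\Gamma'$. The spectral sequence
\begin{equation}
\label{eq:cartan}
\hh^*(N';\hh^*(\wt F;\ZZ_p))\Longrightarrow\hh^*(F;\ZZ_p)
\end{equation}
shows that $\dim F=36+l$. As $h$ is not the identity, $l$ is $0$ or $2$. Write $\nu$ for the normal bundle of $F$ and $i_!$ for the Gysin map, so that the Euler class of $\nu$ is $i^*i_!(1)$.

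Suppose $l=2$, and take coefficients in $\QQ_p$. Since $\hh^3(N')=0$, the sequence \eqref{eq:cartan} degenerates after inverting $p$, and there is a class $z\in\hh^2(F)$ with $z\omega\ne0$. Write $i_!(z)=ay+b$ with $a\in\QQ_p$ and $b\in\hh^4(N')$. Then $a\ne0$, because $i_!(z)\omega=i_!(z\omega)\ne0$. The Euler class of $\nu$ vanishes, as $i_!(1)$ lies in $\hh^2(X')=0$. Hence
\[
0=i_!(z)^2=(a^2e^2+b^2)+2aby\,.
\]
This gives $b=0$ and then $e^2=0$, contradicting \eqref{eq:base}.

Suppose $l=0$, so that $\wt F$ is acyclic modulo $p$. We claim that $\nu$ has a complex structure. Only $p=2$ needs an argument. The map $\wt g^{\,2}$ preserves both components of $\wt X^h$, and its square is the identity on $\wt F$. By Smith theory its fixed set in $\wt F$ is acyclic modulo $2$. The quotient of that set by $\Gamma'$ is a closed submanifold of $F$ with the mod $2$ cohomology of $N'$, so it is all of $F$. Thus $\wt g^{\,2}$ fixes $\wt F$ pointwise. It acts on the normal bundle with square $-1$, which proves the claim.

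The map $F\to N'$ is a mod $p$ homology equivalence of closed manifolds, hence a rational one. Use it to identify the rational cohomology rings, and orient $F$ so that its degree $a$ is positive. Then $\sign(F)=\sign(N')$. The class $b=i^*(y)$ satisfies $b^2=e^2$, so $b=\pm e$ by \eqref{eq:base}. From the equalities $(y-b)i_!(1)=0$ and $\langle\omega\, i_!(1),[X']\rangle=a\langle\omega,[N']\rangle$ one gets
\[
i_!(1)=\frac a2(y+b)\,.
\]
So the Euler class of $\nu$ is $ab$. Rationally, therefore, $c_1(\nu)=0$ and $c_2(\nu)=de$ with $d=\pm a$. The signature theorem for $F$ and \eqref{eq:Lclass} yield
\[
\sign(N')=\bigl\langle i^*L(X')\,L(\nu)^{-1},[F]\bigr\rangle=a\,[\Gamma:\Gamma']\,\bigl(P(d)+\delta\bigr)\,.
\]
As $\sign(N')=[\Gamma:\Gamma']\sign(N)$, we obtain $\delta=\sign(N)/|d|-P(d)$, contrary to the hypothesis.
\end{proof}

It remains to alter the Hirzebruch class of $X_0$ without losing the circle action.

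\begin{proposition}
\label{pr:construction}
There is a rational number $\delta_1\ne0$ such that for each $\delta\in\ZZ\delta_1$ there is a closed smooth manifold $X\simeq X_0$ that satisfies \eqref{eq:Lclass} and has an effective continuous circle action.
\end{proposition}

\begin{proof}
Let $D\subset N$ be a closed disk of dimension $36$. Fix $\alpha_1\in\pi_{36}(\GO)$ of infinite order and divisible by $2$, and let $\delta_1\ne0$ be the value of $L_9$ on its underlying bundle. Set $\alpha=(\delta/\delta_1)\alpha_1$. Pulling $\alpha$ back along $S^2\times D\to D/\partial D$ gives a normal invariant of $S^2\times D$ relative to the boundary. Its surgery obstruction lies in $\ZZ/2$ and is additive in $\alpha$, so it vanishes. By simply connected surgery~\cite{Wall:1999}, it is thus the normal invariant of a homotopy equivalence $W\to S^2\times D$ of smooth manifolds that is a diffeomorphism on boundaries.

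Pulling back the Hopf bundle gives a free smooth circle action on a manifold $W'$, and an equivariant homotopy equivalence $W'\to S^3\times D$ that is a diffeomorphism on boundaries. Its normal invariant is again the pullback of $\alpha$. The union
\[
\Sigma=W'\cup_{S^3\times\partial D}(D^4\times\partial D)
\]
is a smooth homotopy $39$-sphere with a circle action. It is homeomorphic to a sphere, so the cone on it is a topological ball.

Trivialize $V$ over $D$. The part of $X_0$ over $D$ decomposes equivariantly as
\[
S^4\times D=(D^4\times D)\cup(S^3\times D\times[0,1])\cup(D^4\times D)\,.
\]
Replace the middle piece by $W'\times[0,1]$ and each end piece by the cone on $\Sigma$. This does not change the boundary $S^4\times\partial D$. We obtain a closed topological manifold $X$ with an effective circle action and, by coning, a homotopy equivalence $X\to X_0$ that is the identity away from the replaced part.

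The topological normal invariant of this equivalence is trivial outside $S^4\times D$, and on the slice $S^3\times D\times\{1/2\}$ it is the pullback of $\alpha$. The cohomology of the pair $(S^4\times D,S^4\times\partial D)$ vanishes below degree $36$, and in degree $36$ it is detected on that slice. This proves \eqref{eq:Lclass}.

Finally, $X$ is smooth away from the two cone points, whose oriented links are $\Sigma$ and $-\Sigma$. Join small conical neighborhoods of these points by a smooth tube. The result is a topological ball with smooth boundary $\Sigma\#(-\Sigma)$, which is diffeomorphic to $S^{39}$. Replacing this ball by a smooth disk gives a smooth manifold, homeomorphic to $X$ by the Alexander trick.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main3}]
Since $P$ has degree $9$, only $O(R^{1/9})$ of the numbers excluded in Theorem~\ref{th:bundles} lie in $[-R,R]$. Some $\delta\in\ZZ\delta_1$ is therefore not excluded. Let $X$ be the manifold given by Proposition~\ref{pr:construction}. By Novikov's theorem \eqref{eq:Lclass} holds for every smooth structure on $X$, so Theorem~\ref{th:bundles} applies to each of them.
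\end{proof}

We do not know whether the features of the last two constructions can be combined.

\begin{question}
Are there closed smooth manifolds $(X,\sigma)$ with $\ds_\sigma(X)=0$ and $\ds(X)$ arbitrarily large?
\end{question}

\appendix

\section{Pontryagin classes in terms of Hirzebruch classes}
\label{se:appendix}

Recall that $\kappa_j$ is the coefficient of $L_1^j$ when $p_j$ is written as a polynomial in $L_1,\dots,L_j$. For instance $p_1=3L_1$ and $p_2=(45L_2+9L_1^2)/7$, so $\kappa_1=3$ and $\kappa_2=9/7$. The following fact was used in the proof of Theorem~\ref{th:projective}.

\begin{proposition}
\label{pr:kappa}
One has $\kappa_j\ne0$ for all sufficiently large $j$.
\end{proposition}

\begin{proof}
Let $\eta(s)=\sum_{m\ge1}(-1)^{m-1}m^{-s}=(1-2^{1-s})\zeta(s)$. The product expansions of $\cosh z$ and $\sinh z$ give
\[
\log\frac{z}{\tanh z}=\sum_{m\ge1}(-1)^{m-1}\log\Bigl(1+\frac{4z^2}{\pi^2m^2}\Bigr)
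=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\Bigl(\frac4{\pi^2}\Bigr)^j\eta(2j)\,z^{2j}\,.
\]
Write the total Pontryagin class formally as $\prod_i(1+z_i^2)$ and set $w_j=\sum_iz_i^{2j}$. Then
\[
\log\sum_{j\ge0}p_j=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}w_j
\qquad\text{and}\qquad
\log L=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\Bigl(\frac4{\pi^2}\Bigr)^j\eta(2j)\,w_j\,.
\]
Specialize to $L_1=v$ and $L_i=0$ for $i\ge2$. Then $p_j=\kappa_jv^j$, and the second formula gives $w_j=u^j/\eta(2j)$, where $u=\pi^2v/4$.

For $s>1$ there is an absolutely convergent expansion
\[
\frac1{\eta(s)}=\frac{1-2^{-s}}{1-2^{1-s}}\prod_{\ell\text{ odd prime}}(1-\ell^{-s})=\sum_{m\ge1}\frac{a_m}{m^s}
\]
with integer coefficients, beginning with $a_1=a_2=1$ and $a_3=-1$. Substituting it in the first formula yields, for $|u|<1$,
\[
\sum_{j\ge0}\kappa_jv^j=\prod_{m\ge1}\Bigl(1+\frac{u}{m^2}\Bigr)^{a_m}.
\]
Since $\sum_m|a_m|/m^2$ converges, the product is a meromorphic function of $u$ on $\CC$. Its only singularity in the disk $|u|<16$ is a simple pole at $u=-9$. The coefficient of $u^j$ is therefore asymptotic to a nonzero constant times $(-9)^{-j}$, and in particular it is nonzero for large $j$.
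\end{proof}

\end{document}
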